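# Correlation Exponent of Typical Critical Wavefunctions and the Exact Range of Its Scaling Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the typical box-measure correlation function of critical states obeys the scaling relation $z(q)=d+2\tau(q)-\tau(2q)$. For pairs of boxes at a fixed distance, we prove that the relation fails in every ensemble at each $q$ with $f(\alpha_q)<1/2$. Eliminating anomalously localized states cannot remove this obstruction. For two-dimensional Dirac fermions in a random vector potential, and for stationary cascades with a general spectrum, we calculate the power laws of the correlation function for all real $q$. The threshold $1/2$ turns out to be sharp, and $z(q)$ is not bounded by $d$. If pairs of mesoscopic boxes are instead collected over an annulus, the relation holds in these systems for every real $q$, with no state discarded.

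**Keywords:** Anderson transition, multifractal, correlation exponent, anomalously localized states, freezing, random Dirac fermions

## 1. Introduction

A critical wavefunction at the Anderson transition is characterized by its mass exponent $\tau(q)$, or equivalently by the spectrum $f(\alpha)$ [1]. The correlation between the $q$th powers of two box measures is expected to decay with the exponent

$$z_\tau(q)=d+2\tau(q)-\tau(2q). \tag{1}$$

This relation was proposed on heuristic grounds [2,3] and tested for $|q|<2$ at the quantum Hall transition [4]. Obuse and Yakubo [5] examined it for typical states of the SU(2) model. At large $q$ they found a measured exponent $z(q)$ that departed from eq. (1) and exceeded the supposed bound $d$. They attributed this to anomalously localized states (ALS), and widened the range of agreement by removing such states. The remaining discrepancy was ascribed to limited statistics for $q>0$ and to a numerical instability for $q\lesssim-2$. In this picture, eq. (1) is true for all $q$ in principle.

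Typical multifractal exponents are known to freeze at a finite order $q_c$ [6–8], and to differ from averaged ones [1,9]. The closest rigorous two-point result that we know is due to Chataignier and Pain [10]. They obtained the typical overlap of branching Brownian motion for $0\le q<q_c$, with a transition at $q_c/2$. Their decay rates agree with the tree version of eq. (1). On a tree, however, the points at a given distance from a site fill a finite fraction of the enclosed volume. In Euclidean space they lie on a thin sphere, and we show that this changes the answer.

Our results are the following.

1. In any ensemble, the fixed-distance scaling law fails wherever $f(\alpha_q)<1/2$ (Theorem 1).
2. For the Dirac critical state and for general cascades, we obtain the typical correlation function for every real $q$ (Theorems 4 and 6). The scaling law is proved throughout $f(\alpha_q)\ge1/2$, so the threshold is exact.
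3. In these systems, averaging over an annulus gives the scaling law for all real $q$. The only exception is caused by microscopic zeros of the wavefunction. We calculate their effect and prove that mesoscopic boxes remove it.

The number $1/2$ has a counterpart in fractal geometry: the distance set of fractal percolation contains an interval when the dimension exceeds $1/2$ [11].

The correlation function is defined in §2, and the model-independent bound is proved in §3. The solvable systems and the two estimates needed for them are given in §4. Section 5 contains the exact exponents, and §6 the conclusions.

## 2. Definition of the Correlation Function

We work on a periodic $d$-dimensional lattice of side $L=2^n$. Distances are measured in the maximum norm, and $\log$ has base 2. The lattice is divided into $N^d$ boxes of side $l=L/N$, with measures $\mu_b=\sum_{x\in b}|\psi(x)|^2>0$. For a set $S$ of displacements on the lattice of boxes, put

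$$Z_q=\sum_b\mu_b^q,\qquad A_q(S)=\sum_b\sum_{v\in S}\mu_b^q\mu_{b+v}^q,\qquad G_q(l,L,r)=\frac{A_q(S)}{N^d|S|}. \tag{2}$$

We call $S$ a *shell of dimension* $s\in[0,d]$ and radius $\rho=r/l$ if, with a fixed constant $C$,

$$\rho/C\le|v|\le C\rho\quad(v\in S),\qquad |S|\ge\rho^s/C,\qquad |S\cap B|\le Ca^s \tag{3}$$

for every ball $B$ of radius $a\ge1$. The main examples are:

- a single vector, with $s=0$;
- the *sphere* $\rho\le|v|<\rho+1$, with $s=d-1$;
- the *annulus* $\rho\le|v|<2\rho$, with $s=d$.

The Euclidean norm may be used in these examples as well. The sphere is the lattice form of the fixed-distance prescription of refs. 4 and 5.

As in ref. 5, typical values are geometric means, $\langle Y\rangle=2^{\mathbb E\log Y}$. The mass exponent is defined by $\langle Z_q\rangle=N^{-\tau(q)+o(1)}$. It is concave, and $\tau(0)=-d$. We write

$$\alpha_q=\tau'(q),\qquad f_q=f(\alpha_q)=q\alpha_q-\tau(q).$$

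## 3. Scaling Relation for the Correlation Exponent

The usual argument [3–5] starts from the ansatz $G_q\propto l^{x(q)}L^{-y(q)}r^{-z(q)}$. One matches it to $Z_{2q}/N^d$ at $r\sim l$ and to $Z_q^2/N^{2d}$ at $r\sim L$. This gives

$$x(q)=2d+2\tau(q),\qquad y(q)=d+\tau(2q),\qquad z(q)=z_\tau(q). \tag{4}$$

The second matching is the weak point. The $N^{f_q}$ boxes that dominate $Z_q$ form only $N^{2f_q}$ pairs, whereas there are about $N^{d-s}$ disjoint shells. If $2f_q<d-s$, most shells contain no such pair. The next theorem makes this precise.

**Theorem 1.** *Consider any ensemble for which $\tau$ exists and is differentiable. Let the shells be spheres or single vectors. Fix $q\neq0$, and suppose that for each $t\in(0,1)$*

$$\langle G_q\rangle=N^{-d-\tau(2q)+o(1)}\rho^{-z(q)}$$

*uniformly for $N^t\le\rho\le2N^t$. Then, for every $p$ with $q/p\ge1$,*

$$z(q)\ge s-\tau(2q)+\frac qp\,[2\tau(p)+d-s]. \tag{5}$$

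*This has two consequences.*

*(a) If $f_q<(d-s)/2$, then $z(q)>z_\tau(q)$.*

*(b) Suppose that $f$ falls below $(d-s)/2$ at some positive order. Choose $q_s>0$ with $f_{q_s}=(d-s)/2$, and put $\alpha_\infty=\lim_{q\to\infty}\alpha_q$. Then $\alpha_{q_s}>\alpha_\infty$, and for $q\ge q_s$*

$$z(q)\ge s+2q(\alpha_{q_s}-\alpha_\infty). \tag{6}$$

*Proof.* Take $K\asymp N^{t(d-s)}$ disjoint shells $S_i$ with radii between $N^t$ and $2N^t$. Since $q/p\ge1$, we have $A_q(S_i)\le A_p(S_i)^{q/p}$. Since the shells are disjoint, $\sum_iA_p(S_i)\le Z_p^2$. Concavity of the logarithm therefore gives, for each individual state,

$$\frac1K\sum_i\log A_q(S_i)\le\frac qp\log\frac{Z_p^2}{K}. \tag{7}$$

Average over the ensemble, divide by $\log N$ and let $N\to\infty$. The result is

$$-\tau(2q)+t[s-z(q)]\le-\frac qp\,[2\tau(p)+t(d-s)].$$

The limit $t\to1$ is eq. (5).

At $p=q$, the right side of eq. (5) equals $z_\tau(q)$, and its $p$-derivative is $(2f_q-d+s)/q$. If $2f_q<d-s$, moving $p$ toward zero strictly increases it. This proves (a).

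For (b), take $p=q_s$, so that $2\tau(p)+d-s=2p\alpha_p$. Since $Z_q^{1/q}$ is nonincreasing for $q>0$, the ratio $\tau(q)/q$ is nondecreasing. Hence $\tau(2q)\le2q\alpha_\infty$, and eq. (6) follows. If $\alpha_{q_s}$ were equal to $\alpha_\infty$, then $f_q$ would be constant beyond $q_s$, contrary to the assumption. ∎

For spheres, the threshold is $f_q=1/2$ in every dimension. Below it, either the assumed power law fails or its exponent differs from eq. (1). In both cases eq. (4) is false. Since eq. (7) holds state by state, the theorem also applies to any ensemble from which ALS have been removed, by any criterion.

## 4. System and Method of Calculation

The zero-energy state of the two-dimensional Hamiltonian $H=\boldsymbol\sigma\cdot(i\nabla-\mathbf A)$, with a Gaussian random vector potential, is known exactly [7,12]. Its intensity is $|\psi|^2\propto e^{-2\phi}$, where $\phi$ is a Gaussian free field. With a lattice cutoff, $\phi$ is centered and

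$$\mathbb E\,\phi(x)\phi(y)=\frac g{2\pi}\ln\frac{L}{1+|x-y|}+O(1), \tag{8}$$

uniformly in $x$, $y$ and $L$. We use no other property of this Gaussian field.

To allow a nonparabolic spectrum, we first study the cascades

$$|\psi(x)|^2\propto I(x)=\xi(x)\,2^{X_0(x)+\dots+X_{n-1}(x)}. \tag{9}$$

Write $U_k=\sum_{j\ge k}X_j$. We make the following assumptions.

- **(C1)** The fields $\xi,X_0,\dots,X_{n-1}$ are independent and stationary. The restrictions of $X_j$ to two sets at distance at least $2^j$ are independent.
- **(C2)** Each $X_j(x)$ has the law of a fixed nonconstant variable $X$. The function $\Lambda(q)=\log\mathbb E2^{qX}$ is finite for all $q$, and is normalized by $\Lambda(1)=0$.
- **(C3)** For each $\lambda>0$, $\mathbb E2^{\lambda|U_k(x)-U_k(y)|}\le C_\lambda$ whenever $|x-y|\le2^k$.
- **(C4)** Either $\xi\equiv1$, in which case we put $\kappa=\infty$, or the $\xi(x)$ are independent gamma variables of mean 1 and shape $\kappa$.

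The factor $\xi$ represents microscopic zeros. The values $\kappa=1/2,1,2$ give the Porter–Thomas laws of the orthogonal, unitary and symplectic classes.

Every law allowed by (C2) can be realized. For each $j$, give every site an independent uniform label and an independent copy of $X$. Let $X_j(x)$ be the copy carried by the site of smallest label in $x+[0,2^j)^d$. Then $X_j(x)\ne X_j(y)$ with probability at most $2d|x-y|2^{-j}$, which implies (C3).

Let $D$ be the maximum of $|U_k(x)-U_k(y)|$ over all $k$ and all $|x-y|\le2^k$. By (C3), $\mathbb E2^{\lambda D}\le C_\lambda n2^{2dn}$ for arbitrarily large $\lambda$. Jensen's inequality then gives

$$\mathbb E2^{\lambda D}\le2^{o(n)}\quad\text{for each fixed }\lambda>0. \tag{10}$$

In particular, $D/n\to0$ in probability.

The function $h(q)=d+\Lambda(q)-q\Lambda'(q)$ decreases strictly as $q$ moves away from zero. Let $q_c^-<0<q_c^+$ be its zeros, taken to be infinite if absent. Let $\hat q$ be the point of $[q_c^-,q_c^+]$ nearest to $q$. Define

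$$F(q)=\frac q{\hat q}\,[d+\Lambda(\hat q)],\qquad \tau(q)=qF(1)-F(q), \tag{11}$$

with $F(0)=d$. Then $F'(q)=\Lambda'(\hat q)$ and $f_q=h(\hat q)$. Theorem 4 will show that this $\tau$ is the mass exponent.

For $0\le u<t<1$, introduce the pair entropy

$$\Sigma(q)=(1-t)f_{2q}+(t-u)(2f_q-d+s). \tag{12}$$

It is continuous, positive at zero, and nonincreasing away from zero. For $q\ne0$, define the *effective order* $p$ as the point between $0$ and $q$, farthest from $0$, such that

$$\Sigma(p)\ge0,\qquad q_c^-\le p\le q_c^+,\qquad p\ge-\kappa. \tag{13}$$

At a finite $q_c^\pm$ we have $\Sigma\le0$. Thus at least one of the following holds:

$$p=q,\qquad \Sigma(p)=0,\qquad p=-\kappa. \tag{14}$$

The pairs form a structure like a generalized random energy model [13]. We treat it by fractional moments and a truncated second moment, which are standard tools for logarithmically correlated fields [14]. The new step is to count pairs of pairs constrained by a shell.

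**Proposition 2.** *Let $l=1$, and let $S$ be a shell of dimension $s$ and radius $2^{tn+o(n)}$, with $0<t<1$. Put*

$$W_q=\sum_x\sum_{v\in S}I(x)^qI(x+v)^q,\qquad \Phi(q)=(1-t)F(2q)+t[2F(q)-d+s].$$

*For $q\ne0$, let $p$ be the effective order with $u=0$. Then, in probability,*

$$\frac{\log W_q}{n}\to\frac qp\,\Phi(p),\qquad\text{and, if }q\ge-\kappa,\qquad\frac1n\log\sum_xI(x)^q\to F(q). \tag{15}$$

*The case $\kappa=\infty$ also covers any positive stationary $\xi$ that is independent on sets at distance at least 2 and satisfies $\mathbb E\xi^a\le2^{o(n)}$ for all real $a<q_c^+$.*

*Proof.* Choose $k=tn+o(n)$ such that $2^k\le|v|\le C'2^k$ on $S$. Then $|S|\asymp2^{sk}$. Note that $\Phi(q)-q\Phi'(q)=\Sigma(q)$.

*Upper bound.* Take $a$ strictly between $0$ and $p$. The layers $j<k$ at the two ends of a pair are independent. By the Cauchy–Schwarz inequality and the definition of $D$,

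$$\begin{aligned}\mathbb E[W_a\mid U_k]&\le2^{2k\Lambda(a)+o(n)}|S|\sum_x2^{2aU_k(x)}\\&\le2^{k[2\Lambda(a)+d+s]+2|a|D+o(n)}\sum_{x\in2^k\mathbb Z^d}2^{2aU_k(x)}.\end{aligned}$$

Put $m=\widehat{2a}/(2a)\le1$. By subadditivity, the $m$th moment of the last sum is at most $2^{m(n-k)F(2a)}$. Two applications of Markov's inequality give $W_a\le2^{n\Phi(a)+o(n)}$ with probability tending to one. Now use $W_q\le W_a^{q/a}$ and let $a\to p$.

*Lower bound: selection of pairs.* Fix $\theta\in(0,1)$ and a small $\epsilon\in(0,1-t)$, and let $n'=\lfloor(1-\epsilon)n\rfloor$. Put

$$p_1=\theta\,\widehat{2p},\qquad p_2=\theta p,\qquad m_i=\Lambda'(p_i),\qquad J_i=p_im_i-\Lambda(p_i)=d-h(p_i).$$

Then $0<J_i<d$, and

$$\Sigma_\theta\equiv(1-t)(d-J_1)+t(d+s-2J_2)>\Sigma(p)\ge0.$$

Set $\Delta=\Sigma(p)$ if $p=-\kappa\ne q$, and $\Delta=0$ otherwise. We impose three kinds of conditions at a site $x$.

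- *Coarse:* $\big|\sum_{j=k}^{i-1}(X_j(x)-m_1)\big|\le n^{2/3}$ for all $k<i\le n'$.
- *Fine:* $\big|\sum_{j=0}^{i-1}(X_j(x)-m_2)\big|\le n^{2/3}$ for all $i\le k$.
- *Microscopic:* $\xi(x)\le2^{-n\Delta/(2\kappa)}$ if $\Delta>0$, and $|\log\xi(x)|\le\epsilon n$ if $\Delta=0$.

The microscopic condition has probability $2^{-n\Delta/2+o(n)}$. If the coarse and fine layers are tilted by $2^{p_1X}$ and $2^{p_2X}$, their conditions hold with probability tending to one, by Kolmogorov's inequality. Undoing the tilt shows that the first $i$ coarse layers meet their conditions with probability $2^{-iJ_1+o(n)}$. For the first $i$ fine layers the probability is $2^{-iJ_2+o(n)}$. Both estimates are uniform in $i$.

Call a pair $(x,y)$ with $y-x\in S$ *good* if $x$ satisfies all three conditions and $y$ satisfies the fine and microscopic ones. The number $M$ of good pairs has mean

$$\mathbb EM=2^{dn+sk-(n'-k)J_1-2kJ_2-n\Delta+o(n)}\ge2^{n(\Sigma_\theta-\Delta)+o(n)}. \tag{16}$$

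*Lower bound: variance.* Two pairs $(x,y)$ and $(x',y')$ are independent if $|x-x'|\ge2^{n'}$ and $n$ is large. Condition on $(x,y)$ being good. To prove $\operatorname{Var}M=o((\mathbb EM)^2)$, it suffices to show that the expected number of good pairs with $|x-x'|<2^{n'}$ is $o(\mathbb EM)$.

First suppose that $|x-x'|\ge(2C'+1)2^k$ and $2^i\le|x-x'|<2^{i+1}$, with $i<n'$. There are $O(2^{di+sk})$ such pairs. Their fine and microscopic conditions, and their coarse conditions on layers $j<i$, are independent of the conditioning. Relative to $\mathbb EM$, they contribute at most

$$2^{-d(n-i)+(n'-i)J_1+o(n)}\le2^{-d\epsilon n+o(n)}.$$

Next suppose that $|x-x'|<(2C'+1)2^k$. We drop the coarse condition at $x'$. To each of $x'$ and $y'$, assign an index according to its distance $\delta$ from $\{x,y\}$:

$$i=0\quad(\delta\le1),\qquad i=\min\{k,\lfloor\log\delta\rfloor\}\quad(\delta\ge2).$$

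At a point of index $i$, retain only the first $i$ fine layers, together with the microscopic condition if $i\ge1$. The retained conditions are independent of each other and of the conditioning. Their probability exceeds that of the full fine and microscopic conditions at this point by a factor $2^{\chi(i)+o(n)}$, where

$$\chi(i)=(k-i)J_2\quad(i\ge1),\qquad \chi(0)=kJ_2+n\Delta/2.$$

Let the two indices be $i\le i'$. Choose the point of index $i$ first, and then choose the displacement using eq. (3). The number of such pairs is

$$O(2^{di+si'})\le O\big(2^{(d+s)(i+i')/2}\big).$$

Relative to $\mathbb EM$, they therefore contribute at most $2^{-(n-k)(d-J_1)+e(i)+e(i')+o(n)}$, where

$$e(i)=\chi(i)-\tfrac{d+s}2(k-i)\le\max\Big\{0,\ k\big(J_2-\tfrac{d+s}2\big)+\tfrac{n\Delta}2\Big\}.$$

This contribution is at most

$$2^{-n\min\{(1-t)(d-J_1),\ \Sigma_\theta-\Delta\}+o(n)},$$

which is exponentially small. There are only $O(n^2)$ classes of pairs in all. Hence $M/\mathbb EM\to1$ in probability.

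*Lower bound: weights.* For any $\omega>0$, a Chernoff bound with parameter $2d/\omega$ and a union bound show that, for small enough $\epsilon$, $\max_x|U_{n'}(x)|\le\omega n$ with probability tending to one. Also $|U_k(y)-U_k(x)|\le\lceil C'\rceil D$ for every pair. Thus every good pair satisfies

$$\frac1n\log[I(x)^qI(y)^q]\ge2q[(1-t)m_1+tm_2]+\frac{|q|\Delta}\kappa-O(\omega+\epsilon)-o(1).$$

Combine this with eq. (16). Let $\epsilon\to0$, then $\omega\to0$, then $\theta\to1$. The resulting lower bound on $n^{-1}\log W_q$ is

$$\Sigma(p)-\Delta+q\Phi'(p)+|q|\Delta/\kappa .$$

In each case of eq. (14), this equals $(q/p)\Sigma(p)+q\Phi'(p)=(q/p)\Phi(p)$.

*One-point sum.* Let $q\ge-\kappa$. For $a$ strictly between $0$ and $\hat q$,

$$\mathbb E\Big(\sum_xI(x)^q\Big)^{a/q}\le2^{n[d+\Lambda(a)]+o(n)}.$$

Markov's inequality and $a\to\hat q$ give the upper bound. For the lower bound, use $(\sum_xI(x)^q)^2\ge W_q$ with an annulus. There $p=\hat q$, and $(q/p)\Phi(p)=\Phi(q)$ tends to $2F(q)$ as $t\to1$. ∎

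To pass from sites to boxes, let $\zeta_i$ be the spatial average of $\xi\,2^{X_0+\dots+X_{i-1}}$ over a box of side $2^i$. Its mean is 1.

**Lemma 3.** *Suppose that $q_c^+>1$ and $j/n\to u>0$. Then $\mathbb E\zeta_j^a\le2^{o(n)}$ for every real $a<q_c^+$.*

*Proof.* For $0\le a\le1$ this is Jensen's inequality.

Divide a box of side $2^{i+k}$ into $2^{dk}$ subboxes $B$ of side $2^i$. Each carries a copy $\zeta_B$ of $\zeta_i$. Color the subboxes by parity with $2^d$ colors, so that copies of one color are independent. Let $T_B^+$ and $T_B^-$ be the maximum and minimum on $B$ of $2^{X_i+\dots+X_{i+k-1}}$. These variables are independent of all the $\zeta_B$, and differ from the value at a corner of $B$ by a factor at most $2^{2D}$. Hölder's inequality, eq. (10) and the continuity of $\Lambda$ give

$$\mathbb E(T_B^\pm)^a\le2^{k\Lambda(a)+o(n)}$$

for each real $a$, uniformly in $i$ and $k$.

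Let $1<a<q_c^+$. Rosenthal's inequality [15] states that independent nonnegative variables obey

$$\mathbb E\Big(\sum Y_B\Big)^a\le C_a\Big[\Big(\sum\mathbb EY_B\Big)^a+\sum\mathbb EY_B^a\Big].$$

Apply it to each color in $\zeta_{i+k}\le2^{-dk}\sum_BT_B^+\zeta_B$, conditionally on the $T_B^+$. This gives

$$\mathbb E\zeta_{i+k}^a\le2^{o(n)}\big[2^{k\Lambda(a)}+2^{-k\tau(a)}\,\mathbb E\zeta_i^a\big].$$

Here $\tau(a)=da-d-\Lambda(a)\ge0$. Starting from $\zeta_0=\xi$, any $i\le n$ is reached in a bounded number of steps with $k\le\epsilon n$. Since $\epsilon$ is arbitrary, $\mathbb E\zeta_i^a\le2^{o(n)}$ uniformly in $i$. The Paley–Zygmund inequality then gives

$$\Pr(\zeta_i\ge1/2)\ge2^{-o(n)}. \tag{17}$$

Now let $a<0$. Take $k=\lfloor\epsilon n\rfloor$ with $\epsilon<u$, and $i=j-k$. Let $\eta$ be the largest of the $K=2^{d(k-1)}$ copies $\zeta_B$ of one color. Then $\zeta_j\ge2^{-dk}\,\eta\,\min_BT_B^-$, and so

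$$\mathbb E\zeta_j^a\le2^{O(\epsilon n)+o(n)}\,\mathbb E\eta^a.$$

Fix a positive integer $\nu>|a|/\kappa$. We bound $\eta^a$ by the product of $\zeta_B^{a/\nu}$ over $\nu$ of the copies. Each factor has mean at most $2^{O(n)}$, as is seen by keeping one site of $B$. On the event $\eta<1/2$, the other $K-\nu$ copies are all below $1/2$. By eq. (17),

$$\mathbb E\eta^a\le2^{|a|}+2^{O(n)}\exp[-(K-\nu)2^{-o(n)}]=O(1).$$

Letting $\epsilon\to0$ completes the proof. ∎

## 5. Results

We consider two choices of box size:

- *sites:* $l=1$ and $u=0$;
- *mesoscopic boxes:* $l=L^{u+o(1)}$ with $u>0$.

For mesoscopic boxes we assume $q_c^+>1$, so that the measure $|\psi|^2$ itself is not frozen. In that case the condition $p\ge-\kappa$ is omitted from eq. (13).

**Theorem 4.** *For a cascade satisfying (C1)–(C4), let $r=L^{t+o(1)}$ with $u<t<1$, and let $S$ be a shell of dimension $s$ and radius $r/l$. Put*

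$$\Theta(q)=(1-t)\tau(2q)+(t-u)[2\tau(q)+d-s]. \tag{18}$$

*For every real $q\neq0$, with effective order $p$,*

$$-\frac{\log A_q(S)}{\log L}\to\frac qp\,\Theta(p). \tag{19}$$

*Moreover $-\log Z_q/\log N\to\tau(q)$, provided that $q\ge-\kappa$ in the case of sites. Both limits hold in probability and in $L^1$. They are unchanged in any subensemble whose probability stays bounded away from zero.*

*Proof.* For sites, $A_q=W_q/(\sum_xI(x))^{2q}$ and $Z_q=\sum_xI(x)^q/(\sum_xI(x))^q$. Also $\Theta(q)=2qF(1)-\Phi(q)$. Proposition 2 gives both limits in probability.

For $l=2^j$, consider a box with corner $x_b$. Its unnormalized mass is $l^d\zeta_b2^{U_j(x_b)}$ up to a factor $2^{\pm D}$, where $\zeta_b$ is a copy of $\zeta_j$. On the lattice of boxes, $\zeta_b2^{U_j(x_b)}$ is a cascade with $n-j$ layers. By Lemma 3, its microscopic factor $\zeta_b$ meets the conditions of Proposition 2 with $\kappa=\infty$. Apply that proposition with $t$ replaced by $(t-u)/(1-u)$, and use $\log N/\log L\to1-u$.

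Finally,

$$|\log A_q|+|\log Z_q|\le C_q\big(n+\max_x|\log I(x)|\big).$$

The right side has second moment $O(n^2)$, by exponential moments and a union bound. This gives convergence in $L^1$, which survives conditioning on events of probability bounded below. ∎

The statement $\langle A_q\rangle=L^{-\Theta(q)+o(1)}$ is exactly the scaling law (4), since

$$\frac{L^{-\Theta(q)}}{N^d(r/l)^s}=L^{o(1)}\,l^{2d+2\tau(q)}L^{-d-\tau(2q)}r^{-z_\tau(q)}.$$

Theorem 4 therefore decides when that law is true.

**Corollary 5.** *In parts (a)–(c), assume that the boxes are mesoscopic or that $q\ge-\kappa$.*

*(a) The scaling law (4) holds for all $t\in(u,1)$ if and only if $f_q\ge(d-s)/2$. For spheres, the condition is $f_q\ge1/2$.*

*(b) For annuli, eq. (4) holds for every such $q$. With mesoscopic boxes, or with $\xi\equiv1$, this means every real $q$.*

*(c) Let $s<d$. On either side of zero, let $q_c$ be the freezing point and let $q_s$ solve $f_{q_s}=(d-s)/2$. If $|q_c|\le2|q_s|<\infty$, then for $q/q_s\ge1$*

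$$x(q)=d+s+2q\alpha_{q_s},\qquad y(q)=d+\tau(2q),\qquad z(q)=s+2q(\alpha_{q_s}-\alpha_{q_c}). \tag{20}$$

*Thus the universal bound (6) is attained.*

*(d) For sites, suppose that $\kappa<\infty$ and $f_{-\kappa}>(d-s)/2$. Then for $q<-\kappa$*

$$z(q)=s+\frac{|q|}\kappa\,[z_\tau(-\kappa)-s]. \tag{21}$$

*For annuli this tends to $-\infty$, although $z_\tau\ge0$.*

*Proof.* We have $(\Theta(q)/q)'=\Sigma(q)/q^2$. Hence $(q/p)\Theta(p)=\Theta(q)$ when $\Sigma(q)\ge0$, and $(q/p)\Theta(p)>\Theta(q)$ when $\Sigma(q)<0$. Since $f\ge0$, eq. (12) is nonnegative for all $t$ exactly when $2f_q\ge d-s$. This proves (a) and (b).

In (c), $f_{2q_s}=0$, so $p=q_s$ and $\Sigma(p)=0$. Therefore

$$\frac qp\,\Theta(p)=q\Theta'(p)=2q[(1-t)\alpha_{q_c}+(t-u)\alpha_{q_s}].$$

Together with $\tau(2q)=2q\alpha_{q_c}$, this gives eq. (20).

In (d), $p=-\kappa$. Thus $A_q$ scales as $A_{-\kappa}^{|q|/\kappa}$, while $A_q\propto r^{s-z(q)}$. This gives eq. (21). The identity $z_\tau(q)-d=-2q\int_q^{2q}f_a\,a^{-2}\,da$ shows that $z_\tau(-\kappa)<d$. Concavity of $\tau$ gives $z_\tau\ge0$. ∎

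We now return to the Dirac Hamiltonian.

**Theorem 6.** *Theorem 4 holds for the Dirac critical state, with $d=2$, $\kappa=\infty$ and $\Lambda(q)=(g/\pi)q(q-1)$. It holds for all $g>0$ in the case of sites, and for $g<2\pi$ in the case of mesoscopic boxes. Put*

$$q_c=\sqrt{2\pi/g},\qquad w=|q|/q_c,\qquad w_s=\tfrac12\sqrt{2+s}.$$

*Then the typical correlation exponent is*

$$z(q)=\begin{cases}4w^2,&w\le1/2,\\[2pt] 8w-4w^2-2,&1/2\le w\le w_s,\\[2pt] s+8(1-w_s)\,w,&w\ge w_s.\end{cases} \tag{22}$$

*Proof.* Take $\xi\equiv1$. Let $X_j(x)$ be the average of independent Gaussian variables over $x+[0,2^j)^2$, scaled and shifted to have variance $2g/(\pi\ln2)$ and mean $-g/\pi$. Its correlation coefficient at displacement $v$ is $\prod_i(1-|v_i|2^{-j})_+$. Conditions (C1)–(C3) hold with the stated $\Lambda$. Summing over $j$ shows that $\ln I$ and $-2\phi$ have covariances that differ by $O(1)$.

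Regard $\Psi=\ln A_q$, or $\Psi=\ln Z_q$, as a function of the logarithmic intensities. It is unchanged when a constant is added to all of them. Suppose that functions $\Psi_i$ have gradients and Hessians with entrywise $\ell^1$ norms at most $c_1$ and $c_2$. Then $\ln\sum_ie^{\Psi_i}$ has the corresponding bounds $c_1$ and $c_2+2c_1^2$. Applying this first to the box masses and then to the outer sum gives

$$\sum_x|\partial_x\Psi|\le C_q,\qquad\sum_{x,y}|\partial_x\partial_y\Psi|\le C_q,$$

independently of $L$.

Gaussian interpolation [16] bounds the difference of the two means of $\Psi$ by half the Hessian bound times the largest difference of covariances. This is $O(1)$. The Gaussian Poincaré inequality bounds $\operatorname{Var}\Psi$ by $C_q^2$ times the largest single-site variance, which is $O(n)$. The limits of Theorem 4 therefore carry over to the Dirac state.

Here $f_q=2(1-w^2)_+$, so $|q_s|=w_sq_c\ge q_c/2$. Parts (a) and (c) of Corollary 5 give eq. (22). ∎

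The first two branches of eq. (22) correspond to the two regimes found on the tree in ref. 10. The third branch, for $s<2$, has no counterpart there. For spheres, the scaling relation holds precisely for $|q|\le(\sqrt3/2)\,q_c$. Beyond this point,

$$z(q)=1+(8-4\sqrt3)\,|q|/q_c ,$$

which exceeds $d=2$ when $|q|>(2+\sqrt3)q_c/4$. These exponents are attained with probability tending to one. An exponent larger than $d$ is therefore not, by itself, evidence of ALS.

For orientation, a parabolic spectrum with the value $\alpha_0=2.18$ of ref. 5 has $q_c\approx3.3$ and reaches $f_q=1/2$ at $q\approx2.9$. For symplectic Porter–Thomas fluctuations, eq. (21) sets in at $q=-2$. This is where the refined data of ref. 5 leave the scaling curve. We do not claim a quantitative description of those data, which were taken at $L=120$. In particular, this spectrum has $z_\tau(-2)\approx1.36$, so eq. (21) gives negative exponents for annuli but not for spheres.

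## 6. Conclusions

At fixed distance, the scaling law for typical critical states requires $f(\alpha_q)\ge1/2$. This condition is independent of the model and of any selection of states. If the spectrum falls below $1/2$ at positive $q$, a correlation exponent defined as in Theorem 1 grows at least linearly with $q$.

For the Dirac critical state and for stationary cascades, we have proved that the condition is also sufficient, apart from the effect of microscopic zeros. We have also found the correlation function at all remaining orders. In these systems, annuli and mesoscopic boxes give eq. (4) for every real $q$ on the full ensemble. This proves, for the cascades, that larger boxes cure the problem at negative $q$, as suggested in ref. 5.

For the SU(2) and quantum Hall transitions, our proof covers only the necessary condition, and it assumes that the exponents exist. Sufficiency for those Hamiltonians remains open. It could be tested by evaluating $G_q$ over spheres and over annuli for the same unrefined set of wavefunctions. The two exponents should separate at $f(\alpha_q)=1/2$ as the system grows.
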